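\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\bE{{\mathbb E}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}

\begin{document}

\title{On tangencies among curves meeting at most once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.}
We prove that $n$ simple arcs in the plane, any two of which share at most one point and no three of which share a point, determine $\lesssim n^{4/3}$ tangencies.
The known construction attains this bound to within a constant factor.
The proof cuts the plane along a random subfamily and counts tangencies with the resulting chords.
The bound also leads to a sharp crossing lemma for tangencies.

\section{Introduction.}

A {\em curve} is a simple arc in the plane.
A finite family of curves is {\em 1-intersecting} if any two of them have at most one point in common and no point lies on three of them.
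A common point of two curves is a {\em crossing} if one curve passes there from one side of the other to the opposite side, and it is a {\em tangency} otherwise.
The problem of estimating the largest number of tangencies in a 1-intersecting family of $n$ curves goes back to Pach and Sharir \cite{ps91}.
Configurations of points and lines with many incidences give families with $\gtrsim n^{4/3}$ tangencies, and their work gives the upper bound $\lesssim n^{4/3} (\log n)^{2/3}$ when the curves are graphs of functions.
(Throughout, $A \lesssim B$ and $B \gtrsim A$ mean that $A$ is at most an absolute constant times $B$.)

For arbitrary curves, even the exponent has been in question.
Keszegh and P\'alv\"olgyi proved the bound $\lesssim n^{7/4}$ by excluding a complete bipartite graph from the graph of tangencies \cite{kp23}.
Ackerman and Keszegh lowered it to $\lesssim n^{5/3}$, and to $\lesssim n^{4/3} (\log n)^{1/3}$ for graphs of functions \cite{ak26}.
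They also obtained $\lesssim n^{3/2}$ when every two curves have {\em exactly} one common point.
In that case Pach has conjectured a linear bound, which is known under additional hypotheses \cite{ak24, ghk18}.
These are the best earlier bounds that I know of.

Our main result determines the order of growth in the general case:

\begin{thm}
\label{thm: main}
A 1-intersecting family of $n$ curves has $\lesssim n^{4/3}$ tangencies.
\end{thm}

This improves all three of the bounds from \cite{ak26} just quoted.
It does not prove Pach's conjecture.

The plan of the proof comes from Greene's work on closed curves that pairwise meet at most once on a surface of genus $g$ \cite{greene18}.
He sorts the curves by their number of intersections, selects a random subfamily at a rate tuned to that number, and cuts the surface along it.
Many of the other curves become arcs, to which a bound of Przytycki applies \cite{prz15}.
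We instead sort the tangencies by their distance from the ends of their curves.
Cutting along a random subfamily at the matching rate turns the curves through most of them into chords of disks (Theorem \ref{thm: cut}), and tangencies with chords are easy to control (Lemmas \ref{lem: chords} and \ref{lem: common}).
Lemma \ref{lem: chords} has enough room to spare that a bounded number of rates suffices, so the sorting costs no logarithm.
Random sampling has a long history in incidence geometry \cite{cegsw90, cs89}, and our last step adapts Sz\'ekely's proof of the Szemer\'edi--Trotter theorem \cite{szekely97}.

In Theorem \ref{thm: crossing} we refine the bound in terms of the number of crossings.
In Theorem \ref{thm: projective} we show that the analogue of Pach's conjecture fails on the projective plane, which marks a limit to our approach.

\section{The sampling argument.}

We work in the sphere.
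The union of a 1-intersecting family is a finite embedded graph, so we may take it to be piecewise linear.
By prolonging the curves slightly, we may assume that no end of a curve lies on another curve; this creates no crossing and destroys no tangency.

We start with two facts about a closed disk $D$.
A {\em chord} is a curve in $D$ that meets $\partial D$ exactly in its two ends.
Distinct chords are assumed to have distinct ends.
The first fact is an unbalanced relative of the $n \log n$ bound in \cite{ps91}, and its proof uses the standard decomposition from orthogonal range searching \cite{bentley80}.

\begin{lem}
\label{lem: chords}
Let $R$ and $B$ be subsets of a 1-intersecting family of chords.
The number of tangencies between a member of $R$ and a member of $B$ is $\lesssim |B| + |R|^{6/5}$.
\end{lem}

\begin{proof}
A {\em cap} of a chord is one of the two closed arcs of $\partial D$ that join its ends.
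The ends of two tangent chords do not alternate, so the chords have a pair of disjoint caps.

Suppose first that $R' \subset R$ and $B' \subset B$ are nonempty, and that caps have been chosen for their members so that every cap from $R'$ is disjoint from every cap from $B'$.
Then no member of $R'$ crosses a member of $B'$, and all of $B'$ lies on one closed side of each member of $R'$.
For $a \in R'$, let $a^\circ$ be the smallest connected subset of $a$ that contains its tangencies with $B'$.
If $a' \in R'$ is another chord, then the two ends of $a^\circ$ lie strictly on the same side of $a'$.
Since $a$ meets $a'$ at most once, $a^\circ$ does not cross $a'$.
The same holds with the roles of $R'$ and $B'$ exchanged.
Thus, no two of the shortened chords cross.
Pull them apart at each common point, join them there by a short edge, and contract each of them to a vertex.
The result is a simple planar graph, so there are at most $3(|R'|+|B'|)$ tangencies between $R'$ and $B'$.

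It now suffices to cover all pairs of disjoint caps by such products $R' \times B'$, using each member of $B$ a bounded number of times and each member of $R$ only $\lesssim |R|^{1/5}$ times.
Identify $\partial D$ with $\bR/\bZ$.
Represent each cap from $R$ by its lift $[x,y]$ with $0 \le x < 1$.
Represent each cap from $B$ by the lifts $(u,v)$ of its complement that meet $[0,1)$; there are at most two.
Two caps are disjoint exactly when $u < x$ and $y < v$ for one of these lifts.

Consider the condition $u<x$, and set $m = 2|R|$.
Replace each of the numbers $u$ and $x$ by the number of values of $x$ that do not exceed it.
This preserves the condition.
Write the resulting integers with ten digits in base $\beta = \lceil (m+1)^{1/10} \rceil$.
To each string $\pi$ of $i$ digits, $1 \le i \le 10$, associate the product of two sets: the $u$ that begin with $\pi$, and the $x$ that agree with $\pi$ in the first $i-1$ digits and exceed it in the $i$-th.
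These products cover precisely the pairs with $u<x$.
Each $u$ occurs in $10$ of them, and each $x$ in at most $10 \beta$.
Treat $y<v$ in the same way, with the order reversed, and intersect the two covers.
Each interval $(u,v)$ is then used at most $100$ times, and each interval $[x,y]$ at most $100 \beta^2 \lesssim |R|^{1/5}$ times.
\end{proof}

\begin{lem}
\label{lem: common}
Suppose that two curves $\alpha, \alpha'$ in the interior of $D$ and a set of chords together form a 1-intersecting family.
Then at most ten of the chords are tangent to both $\alpha$ and $\alpha'$.
\end{lem}

\begin{proof}
Discard the other chords, and pull apart any tangencies between two chords.
Each of $\alpha$ and $\alpha'$ lies on one closed side of each chord $b$.
Let $b^\circ$ denote the part of $b$ between its two tangencies.

Consider first the chords that separate $\alpha$ from $\alpha'$, oriented so that $\alpha$ lies on the left.
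Suppose that two of them, $b$ and $c$, both touch $\alpha$ before $\alpha'$.
Then $c$ crosses $b$ from left to right, and $b$ crosses $c$ from left to right.
A single crossing cannot do both.
The same reasoning applies if both touch $\alpha'$ first.
Hence at most two chords separate $\alpha$ from $\alpha'$.

Each remaining chord $b$ has an open side $W_b$ that misses $\alpha \cup \alpha'$.
If $c$ is another such chord, then both ends of $c^\circ$ lie strictly on the other side of $b$, so $c^\circ$ misses $b \cup W_b$.
The union $W$ of the sets $W_b$ and the exterior of $D$ is therefore connected, misses $\alpha$, $\alpha'$, and every $c^\circ$, and borders every $c^\circ$.
The arcs $c^\circ$ are pairwise disjoint.
If $\alpha$ and $\alpha'$ are disjoint, then three of these arcs together with $\alpha$, $\alpha'$, and $W$ would yield a planar graph with a $K_{3,3}$ minor, so there are at most two.
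If $\alpha$ and $\alpha'$ meet, then delete a small neighborhood of their common point.
Applying the same bound to each of the at most four pairs of remaining parts gives at most eight.
\end{proof}

Now let $\Gamma$ be a 1-intersecting family of $n = h^3$ curves, where $h \ge 2$ is an integer.
Our target is the bound $nh$.
A {\em node} is a common point of two curves.
A {\em subarc} of a curve will always end at nodes or at ends of the curve.
Each curve has two {\em tips}: the subarc from either end to the $h^2$-th node from that end, or the whole curve if it has fewer than $h^2$ nodes.
A node on a curve $a$ is {\em marked} on $a$ if it lies on a tip of the other curve through it.
Deleting a node from a curve leaves two {\em halves}.

Let $P$ and $Q$ be integers that satisfy
\begin{equation}
\label{eq: range}
h \le Q \le P \quad \text{and} \quad h^2 \le P \le hQ.
\end{equation}
A half is {\em rich} if it contains at least $P$ nodes or at least $Q$ marked nodes.
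An arc within a curve is {\em light} if its interior contains at most $2P$ nodes and at most $2Q$ marked nodes.
Given a union $U$ of subarcs, a {\em piece} is a component of $a \smallsetminus U$ for some $a \in \Gamma$.
A {\em light chord} is a light piece with both ends on $U$.

The following result carries out the random cutting:

\begin{thm}
\label{thm: cut}
Let $T$ be a set of tangencies.
At each $\tau \in T$, designate one or both of the curves through $\tau$, and suppose that both halves of every designated curve are rich.
Let $N \ge 1$, and let $Z$ be a set of subarcs, at most two on each curve, each containing at most $NP$ nodes and at most $NQ$ marked nodes.
If $P \ne Q$, suppose also that each member of $Z$ lies in a tip.
Then there is a union $U$ of subarcs with these properties:
\begin{enumerate}
\item[(a)] there are $\lesssim nh$ pieces and $\lesssim nh$ nodes on $U$;
\item[(b)] the sets $\sigma \smallsetminus U$, $\sigma \in Z$, have $\lesssim nN$ components in total;
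\item[(c)] at least a quarter of the tangencies in $T$ lie either on $U$ or in a light chord of each designated curve; and
\item[(d)] no connected union of at most three light subarcs meets two different components of $U$.
\end{enumerate}
\end{thm}

\begin{proof}
If we select curves at a rate near $1/P$ and tips at a rate near $1/Q$, then a rich half is likely to be cut soon after it leaves its tangency.
The selected arcs have few components, so it is cheap to join those that lie close together.

Here are the details.
For each curve, make two independent choices: select the whole curve with probability $2/P$, and select its pair of tips with probability $2/Q$.
Let $U_0$ be the union of everything selected, and let $\nu$ be its number of components.
Then $\bE(\nu) \le 6n/Q$.
Starting from $U_0$, as long as (d) fails, add a union of at most three light subarcs that violates it.
Call the added subarcs {\em links}.
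Each step reduces the number of components, so the process ends with a set $U$ that satisfies (d) and has at most $3\nu$ links.
The links contain $\lesssim \nu P$ nodes and $\lesssim \nu Q$ marked nodes.

A curve contains fewer than $n$ nodes, and its tips contain at most $2h^2$.
By \eqref{eq: range}, the expected number of nodes on $U$ is therefore
\[
\lesssim \frac{n^2}{P} + \frac{nh^2}{Q} + \frac{nP}{Q} \lesssim nh.
\]
The number of pieces is at most $n$ plus twice the number of nodes on $U$.
Thus, the bounds in (a) hold in expectation.

For $\sigma \in Z$, the number of components of $\sigma \smallsetminus U$ is at most one more than that of $\sigma \cap U$.
The latter set is a union of connected sets of three kinds.
\begin{itemize}
\item Intersections of $\sigma$ with selected arcs and links on its own curve.
These number $\lesssim n + \nu$ over all of $Z$.
\item Nodes at which $\sigma$ meets a selected arc of another curve.
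Their expected number is at most $NP \cdot 2/P + NQ \cdot 2/Q = 4N$ for each $\sigma$.
\item Nodes at which $\sigma$ meets a link on another curve.
If $P \ne Q$, then such a node is marked on the link, because $\sigma$ lies in a tip.
So whether or not $P=Q$, these number $\lesssim \nu Q$ over all of $Z$.
\end{itemize}
Hence the bound in (b) holds in expectation as well.

Finally, walk from $\tau \in T$ along a rich half as far as the $P$-th node or the $Q$-th marked node, whichever comes first.
The nodes visited lie on distinct curves, so the probability that none of them lies on $U_0$ is at most $e^{-2}$.
With probability at least $1 - 4e^{-2} > 0.45$, the walks along all halves of the designated curves meet $U_0$.
In that event, either $\tau \in U$, or the piece through $\tau$ of each designated curve is a light chord.
It follows that (c) holds with probability greater than $(0.45-0.25)/0.75 > 1/4$.
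By Markov's inequality, (a) and (b) fail with total probability at most $1/5$ once their implied constants are large enough.
Some outcome therefore satisfies all four conditions.
\end{proof}

Property (d) supplies the disks that we need.
It implies that both ends of a light chord lie on the same component $K$ of $U$.
The chord lies in a face of $K$, which is an open disk because $K$ is a connected graph.
We call this face, together with $K$, the {\em cell} of the chord.
By (d) again, two light chords have the same cell if they meet each other, or if they both meet a light arc that misses $U$.
After we remove a thin collar from a cell, its light chords form a 1-intersecting family of chords of a closed disk.

Each tangency determines four halves, two on each of its curves.
Call a half {\em tiny} if it contains fewer than $h^2$ nodes and fewer than $h$ marked nodes.

\begin{lem}
\label{lem: deep}
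There are $\lesssim nh$ tangencies with no tiny half.
\end{lem}

\begin{proof}
Set $N = \lceil n^{1/10} \rceil$, so that $N^4 > h$.
We assign a pair $(P,Q)$ to each such tangency $\tau$.
\begin{itemize}
\item Suppose that all four halves contain at least $h^2$ nodes.
Let $d$ be the least number of nodes on one of them, so $h^2 \le d < h^3$.
Take $P = Q = h^2 N^i$, where $i \in \{0,1,2,3\}$ is chosen so that $P \le d < NP$.
\item Otherwise, let $d$ be the least number of marked nodes on a half with fewer than $h^2$ nodes, so $h \le d < h^2$.
Take $P = h^2$ and $Q = hN^i$, where $i \in \{0,1,2,3\}$ is chosen so that $Q \le d < NQ$.
\end{itemize}
In both cases, \eqref{eq: range} holds and all four halves are rich.
Let $\sigma_\tau$ be the union of $\tau$ with a half that attains $d$.
It contains at most $NP$ nodes and at most $NQ$ marked nodes, and in the second case it lies in a tip.

At most eight pairs $(P,Q)$ occur, so it suffices to bound the set $T$ of tangencies assigned to one of them.
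For each end of each curve, place in $Z$ the longest subarc $\sigma_\tau$, $\tau \in T$, that starts from that end, if there is one.
Apply Theorem \ref{thm: cut} with both curves designated at every tangency.
Call a light chord {\em red} if it contains a component of $\sigma \smallsetminus U$ for some $\sigma \in Z$.
There are $\lesssim nh$ light chords, of which $\lesssim nN$ are red.

A quarter of the tangencies in $T$ either lie on $U$ or occur between a red chord and a light chord, necessarily with the same cell.
Apply Lemma \ref{lem: chords} in each cell and add the results to obtain
\[
|T| \lesssim nh + (nN)^{6/5} \lesssim n^{4/3} + n^{33/25} \lesssim nh. \qedhere
\]
\end{proof}

For the remaining tangencies we use the Hanani--Tutte theorem: a graph is planar if it has a drawing in which any two edges without a common vertex cross an even number of times \cite{tutte70}.
The second sampling below follows the probabilistic proof of the crossing lemma, due to Chazelle, Sharir, and Welzl \cite{az}.

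\begin{lem}
\label{lem: shallow}
There are $\lesssim nh$ tangencies with a tiny half.
\end{lem}

\begin{proof}
For each end of each curve, consider the tangencies on the curve whose half toward that end is tiny.
If there are any, call the subarc from the end to the farthest of them a {\em stub}.
A stub lies in a tip, and it contains at most $h^2$ nodes and at most $h$ marked nodes.
A tangency with a tiny half on both of its curves is a marked node of a stub, so there are at most $2nh$ of these.

Let $T$ be the set of tangencies with a tiny half on just one curve, and designate the other curve.
Apply Theorem \ref{thm: cut} with $P = h^2$, $Q = h$, $N=1$, and $Z$ the set of stubs.
Let $T' \subset T$ consist of the tangencies that lie in a light chord of their designated curve.
By (a) and (c), $|T| \lesssim |T'| + nh$.

On each curve, remove $U$ from the union of the stubs, and call the remaining components {\em red arcs}.
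There are $\lesssim n$ red arcs by (b).
Each contains at most $2h^2$ nodes and at most $2h$ marked nodes.
In particular, it is light, and it meets at most $2h$ other red arcs.

On each light chord, list in order the points of $T'$ at which its curve is designated, and call the subarcs between consecutive points {\em blue arcs}.
By (a), the number of blue arcs differs from $|T'|$ by $\lesssim nh$.
A blue arc joins two distinct red arcs.
It misses the stubs of its own curve, since neither of its ends has a tiny half on that curve.
All light chords that touch a given red arc have the same cell, so by Lemma \ref{lem: common}, at most ten blue arcs join any given pair of red arcs.
Discard the $\lesssim nh$ blue arcs that join two red arcs with a common point, and keep one blue arc for each remaining pair that is joined.
We obtain a simple graph whose vertices are the red arcs and whose edges are blue arcs.
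If it has $e$ edges, then $|T| \lesssim e + nh$.

Retain each red arc independently with probability $\rho = 1/(8h)$, and retain an edge if both of its vertices are retained.
The expected number of retained edges is $\rho^2 e$.
Delete a retained edge in any of the following situations.
\begin{itemize}
\item A third retained red arc meets one of its two red arcs.
This happens to at most $4 h \rho^3 e = \rho^2 e/2$ edges in expectation.
\item A third retained red arc meets its blue arc.
The red arcs contain $\lesssim nh^2$ nodes, each on at most two blue arcs, so this happens to $\lesssim \rho^3 n h^2$ edges in expectation.
\item Its blue arc meets that of a retained edge with which it shares no vertex.
Such a meeting takes place at a node, and each node accounts for at most four pairs of edges.
So this happens to $\lesssim \rho^4 n^2$ edges in expectation.
\end{itemize}
The red arcs incident with the surviving edges are pairwise disjoint, and the surviving blue arcs meet them only at their ends.
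Shorten each of these red arcs to a compact arc that contains those ends, and contract it to a point.
In the resulting drawing, edges without a common vertex are disjoint.
The surviving graph is therefore planar, and its expected number of edges is $\lesssim \rho n$.
Altogether,
\[
\rho^2 e / 2 \lesssim \rho n + \rho^3 n h^2 + \rho^4 n^2.
\]
Since $n = h^3$, this gives $e \lesssim nh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Add curves disjoint from all the others until their number is $h^3$ for an integer $h \ge 2$.
This multiplies $n$ by at most $8$.
By Lemmas \ref{lem: deep} and \ref{lem: shallow}, there are $\lesssim h^4 \lesssim n^{4/3}$ tangencies.
\end{proof}

\section{Extending the bound.}

Pach and T\'oth proved that $n$ curves with $t \ge 10n$ touching pairs have $\gtrsim t^2/n^2$ crossing pairs, and that this is best possible when two curves may meet many times \cite{pt19}.
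For 1-intersecting families, Theorem \ref{thm: main} leads to the cubic growth familiar from the crossing lemma for graphs:

\begin{thm}
\label{thm: crossing}
If a 1-intersecting family of $n$ curves has $t$ tangencies and $x$ crossings, then $t \lesssim n + n^{2/3} x^{1/3}$.
\end{thm}

The bound is sharp throughout its range.
For $2 \le m \le n$, take $\lfloor n/m \rfloor$ disjoint copies of a family of $m$ curves with $\gtrsim m^{4/3}$ tangencies; then $x \le nm$ and $t \gtrsim nm^{1/3}$.
The proof uses a theorem of Lipton and Tarjan: for $s \ge 1$, one can delete $\lesssim v/\sqrt{s}$ vertices from a planar graph with $v$ vertices so that every remaining component has at most $s$ vertices \cite{lt80}.

\begin{proof}
For $k>0$, let $f(k)$ be the supremum of $t/n$ over all 1-intersecting families that have at most $kn$ nodes.
Clearly $f(k) \le k$.
Suppose that $k>1$, and take such a family.
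Apply the Lipton--Tarjan theorem with $s = k^2$ to the planar graph formed by the nodes and the subarcs between consecutive nodes.
It selects at most $C_1 n$ nodes, for an absolute constant $C_1$.
Remove a small neighborhood of each of them from both of its curves.
This destroys at most $C_1 n$ tangencies and leaves at most $C_2 n$ curves, where $C_2 = 1+2C_1$.
These curves fall into mutually disjoint subfamilies with at most $k^2$ nodes apiece.

Set $M = (2C_2)^3$, and let $C$ be the implied constant in Theorem \ref{thm: main}.
A subfamily of $m \le Mk$ curves has at most $C m (Mk)^{1/3}$ tangencies.
A subfamily of $m > Mk$ curves has at most $mk/M$ nodes, and so at most $m f(k/M)$ tangencies.
Therefore,
\[
f(k) \le C_1 + C_2 \max \{ C (Mk)^{1/3}, \, f(k/M) \}.
\]
Let $A = 2 \max\{1, C_1, C_2 C M^{1/3}\}$.
The inequality $f(k) \le A k^{1/3}$ holds for $k \le 1$, and it follows for all $k$ by induction on $\lceil \log_M k \rceil$.
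Thus, $t \le A n^{2/3} (t+x)^{1/3}$.
This gives $t \lesssim n^{2/3} x^{1/3}$ if $t \le x$, and $t \lesssim n$ otherwise.
\end{proof}

One might hope that the same ideas give Pach's linear bound when every two curves meet exactly once.
The next result shows that a proof would have to distinguish the plane from the projective plane, which Theorem \ref{thm: main} does not.
Its proof is a variation on the standard construction from points and lines, and it recovers the lower bound quoted in the introduction.

\begin{thm}
\label{thm: projective}
A 1-intersecting family of $n$ simple arcs in the projective plane has $\lesssim n^{4/3}$ tangencies.
For every $m \ge 1$, there is such a family of $n = 2m$ arcs with $\gtrsim n^{4/3}$ tangencies in which every two arcs meet exactly once.
\end{thm}

\begin{proof}
For the first claim, lift the arcs to the sphere and apply Theorem \ref{thm: main} to the $2n$ lifts.

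For the second, start with Erd\H{o}s's configuration of $m$ points and $m$ lines with $\gtrsim m^{4/3}$ incidences (see \cite{st83}).
After a projective transformation, the points lie in the affine plane with distinct first coordinates, no line is vertical, and no two lines are parallel.
Around each point $p$, choose a small disk $D_p$ that meets only the lines through $p$, in such a way that no vertical line meets two of the disks.
Within $D_p$, perturb the lines through $p$ so that near $p$ they become distinct tangent lines to a short arc $\gamma_p$ of a parabola opening upward.
Any two of them still meet exactly once.

Prolong $\gamma_p$ vertically upward from one of its ends.
Continue through the point at infinity, return from below along the same vertical line, and stop on reaching $D_p$.
The resulting arc is tangent to every line through $p$, and it crosses every other line exactly once.
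Any two of these $m$ arcs meet only at the vertical point at infinity, where they cross.
Open each line at its own point at infinity to make it an arc, and perturb the multiple crossings into simple ones.
We obtain $2m$ arcs that meet exactly once in pairs, with one tangency for each incidence.

To obtain a family in the plane with the same tangencies, intersect the arcs with a large disk and discard the parts that return from below.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak24}
E.~Ackerman and B.~Keszegh, {\em On the number of tangencies among 1-intersecting $x$-monotone curves}, European J. Combin. {\bf 118} (2024).

\bibitem{ak26}
E.~Ackerman and B.~Keszegh, {\em On the maximum number of tangencies among 1-intersecting curves}, preprint (2026).

\bibitem{az}
M.~Aigner and G.~M. Ziegler, {\em Proofs from THE BOOK}, Springer, 1998.

\bibitem{bentley80}
J.~L. Bentley, {\em Multidimensional divide-and-conquer}, Comm. ACM {\bf 23} (1980).

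\bibitem{cegsw90}
K.~L. Clarkson, H.~Edelsbrunner, L.~J. Guibas, M.~Sharir, and E.~Welzl, {\em Combinatorial complexity bounds for arrangements of curves and spheres}, Discrete Comput. Geom. {\bf 5} (1990).

\bibitem{cs89}
K.~L. Clarkson and P.~W. Shor, {\em Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. {\bf 4} (1989).

\bibitem{greene18}
J.~E. Greene, {\em On curves intersecting at most once}, arXiv preprint (2018).

\bibitem{ghk18}
P.~Gy\"orgyi, B.~Hujter, and S.~Kisfaludi-Bak, {\em On the number of touching pairs in a set of planar curves}, Comput. Geom. {\bf 67} (2018).

\bibitem{kp23}
B.~Keszegh and D.~P\'alv\"olgyi, {\em The number of tangencies between two families of curves}, Combinatorica {\bf 43} (2023).

\bibitem{lt80}
R.~J. Lipton and R.~E. Tarjan, {\em Applications of a planar separator theorem}, SIAM J. Comput. {\bf 9} (1980).

\bibitem{ps91}
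J.~Pach and M.~Sharir, {\em On vertical visibility in arrangements of segments and the queue size in the Bentley--Ottmann line sweeping algorithm}, SIAM J. Comput. {\bf 20} (1991).

\bibitem{pt19}
J.~Pach and G.~T\'oth, {\em Many touchings force many crossings}, J. Combin. Theory Ser. B {\bf 137} (2019).

\bibitem{prz15}
P.~Przytycki, {\em Arcs intersecting at most once}, Geom. Funct. Anal. {\bf 25} (2015).

\bibitem{szekely97}
L.~A. Sz\'ekely, {\em Crossing numbers and hard Erd\H{o}s problems in discrete geometry}, Combin. Probab. Comput. {\bf 6} (1997).

\bibitem{st83}
E.~Szemer\'edi and W.~T. Trotter, {\em Extremal problems in discrete geometry}, Combinatorica {\bf 3} (1983).

\bibitem{tutte70}
W.~T. Tutte, {\em Toward a theory of crossing numbers}, J. Combin. Theory {\bf 8} (1970).

\end{thebibliography}

\end{document}
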